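\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\title{A linear Kakeya inequality for well-spaced Lipschitz curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a linear Kakeya inequality for rough graphs of every dimension and codimension. For curves, it says that $\delta$-tubes which start $\delta^{1/2}$ apart in position or direction are essentially disjoint. The curves may solve any second order equation with Lipschitz right-hand side, and each may then be bent at will by an angle $\delta^{1/2}$. The spacing and the angle are sharp.
\end{abstract}

\maketitle

Kakeya inequalities bound the overlap of thin tubes in $\RR^n$. The multilinear inequality of Bennett, Carbery, and Tao \cite{BCT} assumes that the tubes meet transversally, and it is very robust. Guth \cite{G} gave a multiscale proof which works for Lipschitz curves with small Lipschitz constant. He and Jian \cite{HJ} and Brazitikos and Carbery \cite{BC} recently obtained the endpoint estimate for $C^2$ curves. Linear inequalities, which assume no transversality, are far more fragile. For straight tubes, Wang and Zahl \cite{WZ} proved the Kakeya set conjecture in $\RR^3$, and the preprints \cite{O} treat the maximal function in $\RR^3$ and Kakeya sets in $\RR^4$. For curved tubes the analogous conjecture is false. Examples of Bourgain \cite{B}, Minicozzi and Sogge \cite{MS}, and Wisewell \cite{W} compress curves in all directions into sets of dimension about $n/2$.

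We show that compression of $\delta$-tubes has only one source, namely clustering at the scale $\delta^{1/2}$. This holds in all dimensions, and it needs neither algebraic structure nor a curvature condition. It is as robust as the multilinear inequality in \cite{G}: the curves need only be Lipschitz. There is also a version for $k$-dimensional surfaces, in which the critical scale is $\delta^{1/(k+1)}$.

To state the result, write $n=k+d$ with $k,d\ge1$, and let $Q_0=[0,1]^k$. For a vector or a matrix, $|\cdot|$ denotes the largest absolute value of an entry. Fix $0<\rho\le1$ and put
$$\delta=\rho^{k+1}.$$
Let $\gamma_1,\dots,\gamma_N:Q_0\to\RR^d$ be $C^1$ maps, not necessarily distinct. Let $T_a$ be the characteristic function of $\{(t,x): t\in Q_0,\ |x-\gamma_a(t)|\le\delta\}$. We measure clustering by
$$m_a=\#\{b:\ |\gamma_a(0)-\gamma_b(0)|\le\rho\ \text{ and }\ |D\gamma_a(0)-D\gamma_b(0)|\le\rho\}.$$

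\begin{theorem}\label{main}
Given $\eps>0$ and $L\ge1$, there are $\kappa\in(0,1)$ and $C$, depending only on $\eps$, $L$ and $n$, with the following property. Suppose that $|D\gamma_a|\le L$ for all $a$, and that every difference $g=\gamma_a-\gamma_b$ satisfies
\begin{equation}\label{hyp}
|Dg(t)-Dg(s)|\le L\rho+\big(\kappa+L|t-s|\big)\big(|g(s)|+|Dg(s)|\big)\qquad\text{for all }s,t\in Q_0.
\end{equation}
Then
\begin{equation}\label{kak}
\int_{\RR^n}\Big(\sum_{a=1}^N T_a\Big)^{1+\frac1d}\le C\delta^{-\eps}\,\delta^d\sum_{a=1}^N m_a^{\frac1d}.
\end{equation}
\end{theorem}

Each $T_a$ has integral $(2\delta)^d$. So when the $m_a$ are bounded, \eqref{kak} says that the $\delta$-neighborhoods of the graphs are essentially disjoint. A bounded region has room for about $\rho^{-(k+1)d}=\delta^{-d}$ such graphs, which is exactly the number needed to fill it. For curves the exponent is the Kakeya exponent $\frac n{n-1}$.

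Each term in \eqref{hyp} allows a different kind of freedom. The term $L\rho$ lets every graph wiggle arbitrarily within an angle $\rho$. The term with $\kappa$ lets the difference of two graphs wiggle by a small fixed fraction of its size. The term with $L|t-s|$ allows curvature. It admits the solutions of any second order equation with Lipschitz right-hand side, such as the geodesics of any $C^{1,1}$ metric. No modulus of continuity of $D\gamma_a$ enters the estimate.

The closest earlier result is due to Guth, Solomon, and Wang \cite{GSW}. They proved sharp incidence bounds for well-spaced straight tubes in $\RR^2$ and $\RR^3$. At the spacing $\delta^{1/2}$, these give the essential disjointness in \eqref{kak} with the better exponent $1+\frac2d$. Their induction uses an $L^2$ estimate and closes only for $n\le3$. In the plane, Zahl \cite{Z} proved sharp maximal estimates for curves that forbid tangency of a given order. We know of no earlier estimate of the strength of \eqref{kak} for curved tubes with $d\ge2$, or for surfaces with $k,d\ge2$.

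Theorem \ref{main} does not prove the Kakeya conjecture. Tubes in $\delta$-separated directions can have $m_a\sim\delta^{-d/2}$, and then it gives only the dimension $\frac{n+1}2$. In odd dimensions that is all that is true for general curves. We also do not claim that the exponent $1+\frac1d$ is optimal.

The multiscale argument below is modeled on the one in \cite{G}. In place of the Loomis--Whitney inequality we use Jensen's inequality for a Gram determinant of Gaussian wave packets, with time as a complex variable. The upper bound for this determinant is an interpolation determinant estimate of the kind used by Bombieri and Pila \cite{BP}. The plan of controlling all real times by one special time, at which the lines are visibly independent, was suggested by the arguments of Dvir \cite{D} and Koll\'ar \cite{K}. Harmonic comparison along lines was recently used by X.~Hu for the joints problem; see the account in \cite{HJ}.

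\section{The proof of the linear Kakeya inequality}

This section contains the proof of Theorem \ref{main}. We write $p=1+\frac1d$. Constants depend only on $n$ unless we say otherwise.

\subsection{Reduction to counting close pairs}

Let $X=(X_1,\dots,X_N)$ be a list of points in $(\RR^d)^{k+1}$, and let $r=(r_0,\dots,r_k)$ be positive radii. Two points are \emph{$r$-close} if, for each $j$, their $j$-th components differ by at most $r_j$. Put
$$E(X;r)=\sum_a\#\{b: X_b\text{ is $r$-close to }X_a\}^{1/d}.$$
Tile $(\RR^d)^{k+1}$ by congruent half-open boxes whose $j$-th factor is a cube of side $r_j$. Let $n_c$ be the number of indices $a$ with $X_a$ in the box $c$. For every $\lambda\ge1$ we have
\begin{equation}\label{tiles}
\sum_c n_c^p\le E(X;r)\le E(X;\lambda r)\le C_\lambda\sum_c n_c^p.
\end{equation}
The first inequality holds because points in a common box are $r$-close. For the last, the points that are $\lambda r$-close to a point of $c$ lie in $O_\lambda(1)$ neighboring boxes $c'$, including $c$. So $c$ contributes at most $(\sum_{c'}n_{c'})^p\le C_\lambda\sum_{c'}n_{c'}^p$, and each $c'$ is used $O_\lambda(1)$ times. In particular, changing the radii by bounded factors changes $E$ by a bounded factor.

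We apply this to the points $(\gamma_a(t),\partial_1\gamma_a(t),\dots,\partial_k\gamma_a(t))$. Define
$$E_t(r,\theta)=\sum_a\#\{b:\ |\gamma_a(t)-\gamma_b(t)|\le r,\ |D\gamma_a(t)-D\gamma_b(t)|\le\theta\}^{1/d}.$$
Then $\sum_a m_a^{1/d}=E_0(\rho,\rho)$. On the other hand, for each $t\in Q_0$,
$$\int_{\RR^d}\Big(\sum_aT_a(t,x)\Big)^pdx=\sum_a\int_{\RR^d}T_a\Big(\sum_bT_b\Big)^{1/d}dx\le(2\delta)^dE_t(2\delta,2L).$$
By \eqref{tiles}, Theorem \ref{main} follows from

\begin{theorem}\label{count}
Given $\eps>0$ and $L\ge1$, there are $\kappa\in(0,1)$ and $C=C(\eps,L,n)$ so that \eqref{hyp} implies
$$\int_{Q_0}E_t(\delta,1)\,dt\le C\delta^{-\eps}E_0(\rho,\rho).$$
\end{theorem}

The boxes on the two sides have the same volume. We will pass from one shape to the other through a sequence of boxes of that volume.

\subsection{The case of straight lines (a Gram determinant)}

Write $\|\cdot\|$ for the Euclidean norm on $\RR^d$. For $y,w\in\RR^d$, let
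$$\phi_{y,w}(\zeta)=\pi^{-d/4}\exp\big(-i\zeta\cdot y-\tfrac12\|\zeta-w\|^2\big).$$
These are unit vectors in $L^2(\RR^d)$, and a Gaussian integration gives
\begin{equation}\label{overlap}
|\langle\phi_{y,w},\phi_{y',w'}\rangle|=\exp\big(-\tfrac14\|y-y'\|^2-\tfrac14\|w-w'\|^2\big).
\end{equation}
So distant wave packets are almost orthogonal. The next lemma says that a crowd of wave packets is almost linearly dependent.

\begin{lemma}\label{crowd}
If $(y_1,w_1),\dots,(y_m,w_m)$ lie in a unit cube of $\RR^{2d}$, then the Gram determinant of the vectors $\phi_a=\phi_{y_a,w_a}$ is at most $\exp(Cm-\frac12m^p)$.
\end{lemma}

\begin{proof}
The unitary map $\phi\mapsto e^{i\zeta\cdot y_1}\phi(\zeta+w_1)$ sends $\phi_a$ to a unimodular multiple of $\phi_{y_a-y_1,w_a-w_1}$. So we may assume that $|y_a|,|w_a|\le1$. Then $\phi_a=c_ae^ue^{-\|\zeta\|^2/2}$, where $|c_a|\le1$ and $u=\zeta\cdot(w_a-iy_a)$ satisfies $|u|\le\sqrt{2d}\,\|\zeta\|$.

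Let $q=\lfloor(m/2)^{1/d}\rfloor$. Let $\mathcal P$ be the space of functions $P(\zeta)e^{-\|\zeta\|^2/2}$, with $P$ a polynomial of degree less than $q$. Then $\dim\mathcal P\le q^d\le m/2$. Since
$$\Big|e^u-\sum_{l<q}\frac{u^l}{l!}\Big|\le e^{-q}\sum_{l\ge0}\frac{(e|u|)^l}{l!}=e^{-q}e^{e|u|},$$
each $\phi_a$ is within distance $Ce^{-q}$ of $\mathcal P$ in $L^2$.

Let $S$ be the operator that acts as the identity on $\mathcal P$ and as multiplication by $e^q$ on $\mathcal P^\perp$. The vectors $S\phi_a$ have norm at most $C$. By Hadamard's inequality, their Gram determinant is at most $e^{Cm}$.

We may assume that the $\phi_a$ span a space of dimension $m$. This space meets $\mathcal P^\perp$ in dimension at least $m/2$. So all singular values of the restriction of $S$ to it are at least $1$, and at least $m/2$ of them equal $e^q$. Thus $S$ multiplies the Gram determinant by at least $e^{qm}$. Since $q\ge\frac12m^{1/d}-1$, the lemma follows.
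\end{proof}

\begin{lemma}\label{lines}
Let $k=1$ and $\gamma_a(t)=x_a+tv_a$, with arbitrary $x_a,v_a\in\RR^d$. For every $K\ge2$,
$$\int_{-1}^1E_t(K^{-1},K)\,dt\le C(\log K)^2E_0(1,1).$$
\end{lemma}

\begin{proof}
Let $n_c(t)$ count the points $(\gamma_a(t),v_a)$ in the box $c$ of the tiling with sides $K^{-1}$ and $K$. By \eqref{tiles}, we have to bound $\int_{-1}^1\sum_cn_c(t)^p\,dt$.

Suppose first that the points $(x_a,v_a)$ are $C_0$-separated, where $C_0$ is a large integer depending on $d$. We claim that in this case
\begin{equation}\label{sep}
\int_{-1}^1\sum_cn_c(t)^p\,dt\le CN\log K.
\end{equation}
For $z$ in the upper half-plane, define
$$\psi_a^z(\xi)=\pi^{-d/4}\exp\big(-i\xi\cdot x_a+\tfrac i2z\|\xi-v_a\|^2\big).$$
This vector depends holomorphically on $z$, and its squared norm in $L^2(\RR^d)$ is $(\operatorname{Im}z)^{-d/2}$. Let $G(z)$ be the Gram determinant of $\psi_1^z,\dots,\psi_N^z$, and write
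$$G(z)=(\operatorname{Im}z)^{-Nd/2}e^{-R(z)}.$$
Here $e^{-R(z)}$ is the Gram determinant of the normalized vectors, so $R(z)\in[0,\infty]$.

At $z=i$ we have $\psi_a^i=\phi_{x_a,v_a}$. If $C_0$ is large, then by \eqref{overlap} the off-diagonal entries in each row of the Gram matrix have absolute sum at most $\frac12$. Hence all eigenvalues are at least $\frac12$, and $R(i)\le N\log2$.

Let $\eta=K^{-2}$, and consider the holomorphic function $f(z)=\det\big(\langle\psi_a^z,\psi_b^i\rangle\big)_{a,b}$. We have $f(i)=G(i)$. The Cauchy--Schwarz inequality in the $N$-th exterior power gives $|f(z)|^2\le G(z)G(i)$. In particular, $f$ is bounded on the half-plane $\operatorname{Im}z\ge\eta$. Jensen's inequality on this half-plane reads
$$\log|f(i)|\le\int_\RR\log|f(t+i\eta)|\,P(t)\,dt,\qquad P(t)=\frac{1-\eta}{\pi(t^2+(1-\eta)^2)}.$$
Since $\int P=1$, we get $\log G(i)\le\int\log G(t+i\eta)P(t)\,dt$. In terms of $R$, this is
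$$\int_\RR R(t+i\eta)P(t)\,dt\le R(i)+Nd\log K.$$
Now $R\ge0$, and $P\ge\frac1{10}$ on $[-1,1]$. Therefore
\begin{equation}\label{budget}
\int_{-1}^1R(t+i\eta)\,dt\le CN\log K.
\end{equation}

Next we bound $R(t+i\eta)$ from below. Expanding the square gives
$$\psi_a^{t+i\eta}(\xi)=\pi^{-d/4}e^{it\|\xi\|^2/2}\,e^{it\|v_a\|^2/2}\exp\Big(-i\xi\cdot\gamma_a(t)-\frac{\|\xi-v_a\|^2}{2K^2}\Big).$$
The factor $e^{it\|\xi\|^2/2}$ is a unitary multiplier common to all $a$, and $e^{it\|v_a\|^2/2}$ is a unimodular constant. Neither affects the Gram determinant. Substituting $\xi=K\zeta$, we see that $e^{-R(t+i\eta)}$ is the Gram determinant of the vectors $\phi_{K\gamma_a(t),\,v_a/K}$. In these coordinates the boxes $c$ are unit cubes. By Fischer's inequality, the determinant of a positive semidefinite block matrix is at most the product of the determinants of its diagonal blocks. Applying Lemma \ref{crowd} to each block, we get
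$$R(t+i\eta)\ge\frac12\sum_cn_c(t)^p-CN.$$
Together with \eqref{budget}, this proves \eqref{sep}.

We turn to a general list of lines. Tile $\RR^{2d}$ by unit cubes. For $m=1,2,4,\dots$, let $I_m$ be the set of $a$ for which the cube containing $(x_a,v_a)$ holds at least $m$ and fewer than $2m$ points of the list. Then
$$\sum_mm^{1/d}\,\#I_m\le E_0(1,1).$$
Let $n_{c,m}(t)$ be the contribution of $I_m$ to $n_c(t)$. Color the unit cubes by their position modulo $C_0+1$. Taking at most one point from each cube of a given color, we split $I_m$ into at most $Cm$ sets, each of them $C_0$-separated. H\"older's inequality and \eqref{sep} give
\begin{equation}\label{class}
\int_{-1}^1\sum_cn_{c,m}(t)^p\,dt\le Cm^{1/d}\,\#I_m\log K.
\end{equation}

Fix $c$ and $t\in[-1,1]$. The points counted by $n_c$ come from at most $B=(3K+3)^d$ unit cubes, so $n_{c,m}\le2Bm$. Thus the classes with $m\le n_c/(16B)$ contribute at most $n_c/4$ in total. It follows that either the classes with $m\ge n_c$ contribute at least $n_c/4$, or the $O(\log K)$ remaining classes contribute at least $n_c/2$. In both cases,
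$$n_c^p\le4\sum_mm^{1/d}n_{c,m}+C(\log K)^{1/d}\sum_mn_{c,m}^p.$$
Sum over $c$, integrate in $t$, and use \eqref{class}. The result is at most $C(\log K)^2E_0(1,1)$.
\end{proof}

\subsection{The case of flat planes}

For $k$-planes we apply Lemma \ref{lines} in one variable at a time, on shorter and shorter intervals.

\begin{lemma}\label{planes}
Suppose that the maps $\gamma_a$ are affine. Let $Q\subset\RR^k$ be an axis-parallel cube of side $\tau$, and let $s\in Q$. For every $\theta>0$ and $K\ge2$,
$$\tau^{-k}\int_QE_t(\tau\theta K^{-k},K\theta)\,dt\le C(\log K)^{2k}E_s(\tau\theta,\theta).$$
\end{lemma}

\begin{proof}
After rescaling $t$ and $\gamma_a$, we may assume that $Q=Q_0$ and $\tau=\theta=1$. For $0\le j\le k$, let $F_j(t)$ be the quantity $E(X;r)$ for the points $(\gamma_a(t),\partial_1\gamma_a,\dots,\partial_k\gamma_a)$ and the radii
$$r_0=K^{-j},\qquad r_1=\dots=r_j=K,\qquad r_{j+1}=\dots=r_k=1.$$
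Thus $F_0(t)=E_t(1,1)$ and $F_k(t)=E_t(K^{-k},K)$.

Fix $j\ge1$ and $t\in Q_0$, and put $\sigma=K^{-(j-1)}$. For $l\ne j$, the derivative $\partial_l\gamma_a$ is measured with the same radius in $F_{j-1}$ and in $F_j$. Group the maps according to the boxes that contain these derivatives. In each group, apply Lemma \ref{lines} to the lines
$$u\mapsto\sigma^{-1}\gamma_a(t+\sigma ue_j)=\sigma^{-1}\gamma_a(t)+u\,\partial_j\gamma_a.$$
Summing over the groups and using \eqref{tiles}, we get
$$\int_{-1}^1F_j(t+\sigma ue_j)\,du\le C(\log K)^2F_{j-1}(t).$$
Now integrate over $t\in Q_0$. For each $t'\in Q_0$, the set of $u\in[-1,1]$ with $t'-\sigma ue_j\in Q_0$ has measure at least $1$. Hence
$$\int_{Q_0}F_j\le C(\log K)^2\int_{Q_0}F_{j-1}.$$
Use this for $j=1,\dots,k$. Finally, for $t\in Q_0$ we have $E_t(1,1)\le E_s(k+1,1)\le CE_s(1,1)$.
\end{proof}

\subsection{The multiscale argument}

We return to a family satisfying \eqref{hyp}. For $A\ge1$, define
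$$\cE(A)=\int_{Q_0}E_t(\rho A^{-k},\rho A)\,dt.$$
The value $A=1$ corresponds to the right-hand side of Theorem \ref{count}, and $A=\rho^{-1}$ to the left-hand side. The graphs may be far from flat at the scale $\delta$, so we cannot connect these values in one step. But the step from $A$ to $KA$ takes place on cubes of side $A^{-k-1}$, and on these the relevant differences are flat enough.

\begin{lemma}\label{step}
Let $K\ge2$ and $A\ge K^k$ be integers, and suppose that \eqref{hyp} holds with $\kappa\le K^{-k-1}$. Then
$$\cE(KA)\le C_1(\log K)^{2k}\cE(A),$$
where $C_1$ depends only on $n$ and $L$.
\end{lemma}

\begin{proof}
Put $\theta=\rho A$ and $\tau=A^{-k-1}$. The radii in $\cE(A)$ are $(\tau\theta,\theta)$, and those in $\cE(KA)$ are $(\tau\theta K^{-k},K\theta)$. Cut $Q_0$ into cubes of side $\tau$. Fix one such cube $Q$ and a point $s\in Q$. Let $\ell_a$ be the first order Taylor polynomial of $\gamma_a$ at $s$, and let $E^\ell_t$ be the count for the family $(\ell_a)$.

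Suppose that the pair $(a,b)$ is counted in $E_t(\tau\theta K^{-k},K\theta)$ for some $t\in Q$. Put $g=\gamma_a-\gamma_b$, so that $|g(t)|+|Dg(t)|\le2K\theta$. Our assumptions give
$$\rho\le\theta K^{-k},\qquad\kappa K\le K^{-k},\qquad\tau K\le K^{-k}.$$
We apply \eqref{hyp} with base point $t$. For all $u\in Q$,
$$|Dg(u)-Dg(t)|\le L\rho+(\kappa+L\tau)\,2K\theta\le5L\theta K^{-k}.$$
In particular $|Dg(u)-Dg(s)|\le10L\theta K^{-k}$ on $Q$. So the affine map $h=\ell_a-\ell_b$ satisfies
$$|Dh|=|Dg(s)|\le6LK\theta,\qquad|h(t)|\le|g(t)|+10kL\,\tau\theta K^{-k}\le11kL\,\tau\theta K^{-k}.$$
Thus the pair $(a,b)$ is also counted for the family $(\ell_a)$ at the point $t$, once the radii are multiplied by $11kL$. By \eqref{tiles},
$$E_t(\tau\theta K^{-k},K\theta)\le C_LE_t^\ell(\tau\theta K^{-k},K\theta)\qquad\text{for all }t\in Q.$$
The two families have the same values and derivatives at $s$. So Lemma \ref{planes} gives
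$$\tau^{-k}\int_QE_t(\tau\theta K^{-k},K\theta)\,dt\le C_L(\log K)^{2k}E_s(\tau\theta,\theta).$$
This holds for every $s\in Q$. Integrate in $s$ and sum over the cubes $Q$.
\end{proof}

We can now prove Theorem \ref{count}. Choose an integer $K\ge2$ so large that $C_1(\log K)^{2k}\le K^\eps$, and put $\kappa=K^{-k-1}$. From here on, constants may depend on $\eps$ and $L$. Let $J$ be the least integer with $J\ge k$ and $K^J\ge\rho^{-1}$. Then $K^J\le K^k\rho^{-1}$. We apply Lemma \ref{step} with $A=K^k,K^{k+1},\dots,K^{J-1}$ and get
$$\cE(K^J)\le K^{\eps(J-k)}\cE(K^k)\le\rho^{-\eps}\cE(K^k).$$
The radii in $\cE(K^J)$ are comparable to $(\delta,1)$, and those in $\cE(K^k)$ are comparable to $(\rho,\rho)$. By \eqref{tiles},
$$\int_{Q_0}E_t(\delta,1)\,dt\le C\delta^{-\eps}\int_{Q_0}E_t(\rho,\rho)\,dt.$$
It remains to move from $t$ to $0$. If $|g(t)|,|Dg(t)|\le\rho$, then \eqref{hyp} gives $|Dg|\le6L\rho$ on all of $Q_0$, and so $|g(0)|\le7kL\rho$. By \eqref{tiles} again, $E_t(\rho,\rho)\le CE_0(\rho,\rho)$. Theorems \ref{count} and \ref{main} are proved.

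If \eqref{hyp} holds with $\kappa=0$, the steps can be much longer. At $A=2^j$ we may take $K=2^{\lfloor j/k\rfloor}$, with a smaller $K$ at the last step. Then there are only $O(\log\log(10/\delta))$ steps. So in this case the factor $C\delta^{-\eps}$ in \eqref{kak} can be replaced by $\exp\big(C(\log\log(10/\delta))^2\big)$.

\section{Some consequences}

We record two other forms of Theorem \ref{main}. The first has weights and shadings.

\begin{cor}\label{weight}
Assume the hypotheses of Theorem \ref{main}, and let $M=\max_am_a$. For all weights $w_a\ge0$,
\begin{equation}\label{wkak}
\int_{\RR^n}\Big(\sum_aw_aT_a\Big)^p\le C\delta^{-\eps}M^{1/d}\,\delta^d\sum_aw_a^p.
\end{equation}
If $Y_a$ is a subset of the support of $T_a$ with volume at least $\lambda\delta^d$, then the union of the $Y_a$ has volume at least $c\,\delta^{d\eps}\lambda^{d+1}\delta^dN/M$, where $c=c(\eps,L,n)>0$.
\end{cor}

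\begin{proof}
By homogeneity and continuity, it suffices to treat integer weights. List $\gamma_a$ exactly $w_a$ times; this preserves \eqref{hyp}. Theorem \ref{main} bounds the left-hand side of \eqref{wkak} by $C\delta^{d-\eps}\sum_aw_a(Hw)_a^{1/d}$. Here $(Hw)_a$ is the sum of $w_b$ over the indices $b$ counted by $m_a$. The matrix $H$ is symmetric with row sums at most $M$, so its norm on $\ell^p$ is at most $M$. By H\"older's inequality,
$$\sum_aw_a(Hw)_a^{1/d}\le\|w\|_p\|Hw\|_p^{1/d}\le M^{1/d}\|w\|_p^p.$$
This gives \eqref{wkak}. If $Y$ is the union of the $Y_a$, then
$$\lambda\delta^dN\le\int_Y\sum_aT_a\le\operatorname{vol}(Y)^{\frac1{d+1}}\Big\|\sum_aT_a\Big\|_p,$$
and the second claim follows from \eqref{wkak} with $w_a=1$.
\end{proof}

The second form is a maximal estimate in which the supremum runs over an infinite-dimensional set. Let $\mathcal L$ be the set of affine maps $\ell:\RR^k\to\RR^d$ with $|D\ell|\le1$, with Lebesgue measure on the coefficients. For $\ell\in\mathcal L$, define
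$$\mathcal Kf(\ell)=\sup_\gamma\ \delta^{-d}\int_{Q_0}\int_{|x-\gamma(t)|\le\delta}|f(t,x)|\,dx\,dt.$$
The supremum is over all Lipschitz maps $\gamma:Q_0\to\RR^d$ with $|\gamma(0)-\ell(0)|\le\rho$ and $|D\gamma-D\ell|\le\rho$ almost everywhere.

\begin{cor}\label{maximal}
For every $\eps>0$, we have $\|\mathcal Kf\|_{L^{d+1}(\mathcal L)}\le C_\eps\delta^{-\eps}\|f\|_{L^{d+1}(\RR^n)}$.
\end{cor}

\begin{proof}
By mollification, the supremum is unchanged if we use only $C^1$ maps. Tile the space of coefficients by cubes of side $\rho$, each of measure $\delta^d$. Take finitely many cubes meeting $\mathcal L$. Let $\mu_a$ be the supremum of $\mathcal Kf$ on the $a$-th cube. Choose a map $\gamma_a$, admissible for some $\ell$ in that cube, with $\int|f|T_a\ge\frac12\delta^d\mu_a$.

Each $D\gamma_a$ oscillates by at most $2\rho$, so Theorem \ref{main} applies with $L=4$. Also $m_a\le C$. Using \eqref{wkak} with $w_a=\mu_a^d$, we get
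$$\delta^d\sum_a\mu_a^{d+1}\le2\int|f|\sum_aw_aT_a\le C_\eps\delta^{-\eps}\|f\|_{d+1}\Big(\delta^d\sum_a\mu_a^{d+1}\Big)^{\frac d{d+1}}.$$
Rearrange, and let the set of cubes exhaust $\mathcal L$.
\end{proof}

The scale $\rho=\delta^{1/(k+1)}$ is sharp in both of its roles. Let $A$ be large. If the spacing is reduced to $\rho/A$, then a bounded region contains about $A^{(k+1)d}\delta^{-d}$ separated planes, and these must overlap with average multiplicity $\gtrsim A^{(k+1)d}$. If the spacing stays $\rho$ but each plane may be changed by $A\rho$ in the $C^1$ norm, then about $A^{(k+1)d}$ planes can be bent onto a single graph.

\section{On differential equations and H\"older curves}

We now check \eqref{hyp} for the curved families mentioned in the introduction.

\begin{theorem}\label{ode}
Let $u_1,\dots,u_N:Q_0\to\RR^d$ be $C^2$ solutions of a system
$$D^2u=F(t,u,Du),\qquad\text{where}\quad|F(t,x,V)-F(t,x',V')|\le L\big(|x-x'|+|V-V'|\big).$$
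Suppose that $|Du_a|\le L$ and that the points $(u_a(0),Du_a(0))$ are $\rho$-separated. Let $\gamma_a$ be any $C^1$ maps with $|\gamma_a-u_a|\le\rho$ and $|D\gamma_a-Du_a|\le\rho$. Then for every $\eps>0$,
$$\int_{\RR^n}\Big(\sum_aT_a\Big)^{1+\frac1d}\le C(\eps,L,n)\,\delta^{-\eps}\,\delta^dN.$$
\end{theorem}

\begin{proof}
The difference $w=u_a-u_b$ satisfies $|D^2w|\le L(|w|+|Dw|)$. Gr\"onwall's inequality on the segment from $s$ to $t$ shows that $|w|+|Dw|\le C_L(|w(s)|+|Dw(s)|)$ along that segment. Hence
$$|Dw(t)-Dw(s)|\le C_L|t-s|\big(|w(s)|+|Dw(s)|\big).$$
The map $g=\gamma_a-\gamma_b$ differs from $w$ by at most $2\rho$, and the same holds for their derivatives. So \eqref{hyp} holds with $\kappa=0$ and a larger value of $L$. The separation gives $m_a\le C$. Now apply Theorem \ref{main}.
\end{proof}

Only the values of $F$ along the solutions are used. For $k=1$, the theorem therefore applies to the geodesics of any $C^{1,1}$ Riemannian or pseudo-Riemannian metric, written in a chart as graphs of bounded slope. It also applies locally to the curves of any nondegenerate H\"ormander phase, since these are determined smoothly by a point and a direction. Among these families are the counterexamples to the curved Kakeya conjecture.

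For instance, consider the following version of Bourgain's example \cite{B} in $\RR^3$. The curves
$$\gamma(t)=(v_2+tv_1,\ tv_2+t^2v_1),\qquad(v_1,v_2)\in\delta\mathbb Z^2\cap[0,1]^2,$$
solve $\ddot x_1=0$, $\ddot x_2=2\dot x_1$, and their initial velocities are $\delta$-separated. They all lie in the surface $x_2=tx_1$, so their tubes cover a volume of about $\delta$. Here $N\sim\delta^{-2}$ and $M\sim\delta^{-1}$. So the volume bound in Corollary \ref{weight} is attained, up to the $\eps$-loss.

Finally, we can drop the equation altogether. For arbitrary graphs with H\"older continuous derivative, overlap is controlled by tangency.

\begin{theorem}\label{holder}
Let $0<\alpha\le1$ and $0<\delta\le1$, and define $\tau$ by $\delta=\tau^{1+(k+1)\alpha}$. Suppose that $|D\gamma_a|\le1$ and $|D\gamma_a(t)-D\gamma_a(s)|\le|t-s|^\alpha$ for all $a,s,t$. Suppose that for every $t$ and $a$, at most $M$ indices $b$ satisfy
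$$|\gamma_a(t)-\gamma_b(t)|\le\tau^{1+\alpha},\qquad|D\gamma_a(t)-D\gamma_b(t)|\le\tau^\alpha.$$
Then for every $\eps>0$,
$$\int_{\RR^n}\Big(\sum_aT_a\Big)^{1+\frac1d}\le C_\eps\delta^{-\eps}M^{\frac1d}\,\delta^dN.$$
\end{theorem}

\begin{proof}
Cover $Q_0$ by at most $(2/\tau)^k$ cubes $t_0+\tau Q_0$ contained in $Q_0$. For each cube, consider the maps $\tilde\gamma_a(t)=\tau^{-1}\gamma_a(t_0+\tau t)$, and put $\rho=\tau^\alpha$. The derivative of $\tilde\gamma_a$ oscillates by at most $\rho$, so \eqref{hyp} holds with $L=2$ and $\kappa=0$. The rescaled thickness is $\delta/\tau=\rho^{k+1}$, and the tangency hypothesis at $t_0$ says that $m_a\le M$. By Theorem \ref{main}, each cube contributes at most
$$\tau^{k+d}\,C_\eps\delta^{-\eps}(\delta/\tau)^dM^{1/d}N.$$
Summing over the cubes gives the result.
\end{proof}

The relation between $\delta$ and $\tau$ is again sharp. The affine maps with constant terms in $\tau^{1+\alpha}\mathbb Z^d$ and slopes in $\tau^\alpha\mathbb Z^{dk}$ satisfy the tangency hypothesis with $M\le C$, and about $\delta^{-d}$ of them have all coefficients in $[0,1]$. For $k=\alpha=1$, Theorem \ref{holder} is a statement about all curves of bounded curvature in $\RR^n$. If no two of them come within distance $\delta^{2/3}$ at an angle less than $\delta^{1/3}$, then their $\delta$-neighborhoods are essentially disjoint.

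\end{document}
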